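\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\1}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{$k$-Connectivity in Arbitrary Graphs with Unreliable Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp results on $k$-connectivity under random link failures are known for particular network models, such as complete graphs and random key graphs. For a general network, the vertex connectivity that is guaranteed to survive has been known only up to a constant factor. We remove this factor. Let each link of a $\kappa$-connected graph on $n$ nodes be on independently with probability $p$. We show that the probability of losing $k$-connectivity is at most $(2k)^{O(1)}n^{2+O(k/\kappa)}$ times the probability that one node of degree $\kappa$ keeps fewer than $k$ links. Hence, for fixed $k$, the condition $\kappa p=2\ln n+(k-1)\ln\ln n+\omega(1)$ gives $k$-connectivity with high probability in every such graph, and the coefficient $2$ is optimal. It also follows that the surviving connectivity is at least $\kappa p-O(\sqrt{\kappa p\ln n})$, which is the vertex form of Karger's sampling theorem. We then allow every link and every node its own failure probability. In this setting we show that the connectivity is asymptotic to the smallest expected size of a matching across a cut, whenever that quantity is $\omega(\ln n)$. This gives a zero-one law for $k$-connectivity in every network when $k=\omega(\ln n)$.
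\end{abstract}

\section{Introduction}

In a wireless sensor network secured by the scheme of Eschenauer and Gligor \cite{EG}, two sensors can communicate if they share a key and the channel between them works. A designer wants the resulting graph to be $k$-connected, so that it withstands the loss of any $k-1$ sensors. Zhao, Ya\u{g}an and Gligor \cite{ZYG} determined when this happens if $k$ is fixed and all channels are on independently with the same probability. Under mild conditions on the keys, the threshold is at mean degree $\ln n+(k-1)\ln\ln n$, as it is for Erd\H{o}s--R\'enyi graphs \cite{ER}.

Proofs of this kind depend on the symmetry of the model, and a new key scheme or channel model calls for a new proof. The question behind them does not refer to any model: \emph{given a network, how much of its connectivity survives when its links are unreliable?} For edge connectivity there is a classical answer \cite{LP,Karger}, which rests on the fact that a graph has only polynomially many small edge cuts. Loss of sensors is measured by vertex connectivity, and a graph can have exponentially many minimum vertex cuts. The general results available for vertex connectivity \cite{CGK,CGGHK,CHS} all lose at least a constant factor.

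We prove two theorems that hold for every network. The first concerns links of equal reliability $p$. It bounds the lower tail of the surviving connectivity of a $\kappa$-connected graph by that of a binomial variable $\Bin(\kappa,p)$, up to a polynomial factor. The second allows arbitrary link and node reliabilities. It determines the connectivity of each individual network to within a factor $1+o(1)$, once that connectivity is large compared with $\ln n$.

Section \ref{sec:related} reviews earlier work and Section \ref{sec:model} defines the model. Section \ref{sec:main} states the theorems and derives their corollaries. The ideas of the proofs are outlined in Section \ref{sec:ideas}. Theorem \ref{thm:tail} is proved in Sections \ref{sec:thm1}--\ref{sec:anchors}, and Theorem \ref{thm:lln} in Sections \ref{sec:thm2} and \ref{sec:probe}. Section \ref{sec:conc} concludes, and the Appendix contains two auxiliary results.

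\section{Related Work}\label{sec:related}

Erd\H{o}s and R\'enyi \cite{ER} found the $k$-connectivity threshold for the complete graph with unreliable links. For random key graphs with unreliable links, Ya\u{g}an \cite{Yagan} treated $k=1$. Zhao, Ya\u{g}an and Gligor obtained the zero-one law for fixed $k$ \cite{ZYG}, and later the limiting probability \cite{ZYG2}. Penrose \cite{Penrose} settled $1$-connectivity for random geometric graphs with unreliable links. The $1$-connectivity of key graphs under the disk model is studied in \cite{KGM,ZYG3}.

For an arbitrary $\lambda$-edge-connected graph, Lomonosov and Polesskii \cite{LP} showed that link reliability $p$ of order $(\ln n)/\lambda$ preserves connectivity. Karger \cite{Karger} proved that the surviving edge connectivity is at least $\lambda p-O(\sqrt{\lambda p\ln n})$ with high probability.

The corresponding questions for a $\kappa$-vertex-connected graph were taken up by Censor-Hillel, Ghaffari and Kuhn \cite{CGK}. The work closest to ours is by Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK}. They proved that keeping links with probability $p$ leaves vertex connectivity $\Omega(\kappa p)$, and that keeping nodes with probability $s$ leaves $\Omega(\kappa s^2)$, provided these quantities exceed a large multiple of $\ln n$. Christoph, Hunter and Sudakov \cite{CHS} recently obtained the bound $\Omega(\kappa s^2)$ by their thinning--sprinkling technique. These results leave the leading constants open.

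\section{System Model}\label{sec:model}

All graphs are simple, with a node set $V$ of size $n\ge2$. We write $\kappa(G)$ for the vertex connectivity of $G$. By Menger's theorem, $G$ is $k$-connected if and only if any two nodes are joined by $k$ internally disjoint paths. A \emph{$q$-sample} of a set contains each element independently with probability $q$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

In the \emph{uniform model} we are given a graph $H$, and $H_p$ is the graph on $V$ formed by a $p$-sample of its edges. The model of \cite{ZYG} arises when $H$ is a random key graph.

In the \emph{general model}, each pair $e$ of nodes is a link of $G$ with probability $p_e\in[0,1]$, and each node $v$ is \emph{active} with probability $s_v\in[0,1]$, all independently. Let $W$ be the set of active nodes. Only active nodes relay messages. We let $\kappa(G,W)$ be the largest $k$ such that any two nodes of $V$ are joined by $k$ internally disjoint paths with interiors in $W$. Thus $\kappa(G,V)=\kappa(G)$, and $\kappa(G[W])\ge\kappa(G,W)$ if $|W|\ge2$.

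A \emph{rooted cut} is a triple $(A,a,b)$ with $A\subset V$, $a\in A$ and $b\in V\setminus A$. Consider the links of $G$ that join $A$ to $V\setminus A$ and have both ends in $W\cup\{a,b\}$. Let $\nu(A,a,b)$ be the largest number of them that are pairwise disjoint outside the roots $a,b$. Every $a$--$b$ path crosses the cut, so
\begin{equation}\label{eq:easy}
\kappa(G,W)\le\nu(A,a,b).
\end{equation}
We define the deterministic quantity
\[
\kappa^*=\min_{(A,a,b)}\bE{\nu(A,a,b)}.
\]

\section{Main Results and Discussion}\label{sec:main}

\subsection{The Main Results}

\begin{thm}\label{thm:tail}
There is an absolute constant $C$ such that, for all positive integers $\kappa,k$, every $\kappa$-connected graph $H$ on $n$ nodes and every $p\in[0,1]$,
\begin{equation}\label{eq:tail}
\bP{H_p\text{ is not $k$-connected}}\le(2k)^C\,n^{2+Ck/\kappa}\;\bP{\Bin(\kappa,p)<k}.
\end{equation}
\end{thm}

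If $H$ has a node of degree $\kappa$, then the left side of (\ref{eq:tail}) is at least $\bP{\Bin(\kappa,p)<k}$. So only the prefactor can be improved.

\begin{thm}\label{thm:lln}
There is an absolute constant $C$ such that, in the general model, if $0<\varepsilon\le1/2$ and $\kappa^*\ge C\varepsilon^{-6}\ln n$, then
\[
\bP{\,|\kappa(G,W)-\kappa^*|>\varepsilon\kappa^*}\le e^{-\varepsilon^2\kappa^*/400}.
\]
\end{thm}

\subsection{Consequences}

\begin{cor}\label{cor:fixed}
Fix $k\ge1$. Let $H$ be any $\kappa$-connected graph on $n$ nodes, where
\[
\kappa p=2\ln n+(k-1)\ln\ln n+\alpha_n,\qquad\alpha_n\to\infty.
\]
Then $H_p$ is a.a.s.\ $k$-connected. This becomes false if $2$ is replaced by a smaller constant.
\end{cor}

\begin{cor}\label{cor:karger}
For every $c>0$ there is $C'$ such that, for every $\kappa$-connected $H$ and every $p$, with probability at least $1-n^{-c}$,
\[
\kappa(H_p)\ge\kappa p-C'\sqrt{\kappa p\ln n}.
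\]
\end{cor}

\begin{cor}\label{cor:law}
Consider the general model and fix $0<\varepsilon\le1/2$.

(a) If $k=\omega(\ln n)$, then
\[
\lim_{n\to\infty}\bP{\kappa(G,W)\ge k}=
\begin{cases}0&\text{if }\kappa^*\le(1-\varepsilon)k,\\ 1&\text{if }\kappa^*\ge(1+\varepsilon)k.\end{cases}
\]

(b) Suppose that $p_e\ge p$ on the edges of a $\kappa$-connected graph on $V$, that $s_v\ge s$ for all $v$, and that $\kappa s^2p\ge C\varepsilon^{-6}\ln n$. Then a.a.s.\ $\kappa(G[W])\ge(1-\varepsilon)\kappa s^2p$.
\end{cor}

The last corollary concerns links that can be used in only one direction. Jackson and Thomassen conjectured that every $2k$-connected graph has a $k$-connected orientation \cite{Thomassen}; the value $2k$ cannot be lowered. The general bounds of \cite{GJKV,BBY} are of order $k^2$. We obtain the conjectured value asymptotically when $k=\omega(\ln n)$.

\begin{cor}\label{cor:orient}
There is a constant $C''$ such that, if $\kappa(H)\ge2k+C''(\sqrt{k\ln n}+\ln n)$, then a uniformly random orientation of $H$ is $k$-connected with probability at least $1-1/n$.
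\end{cor}

\subsection{Discussion and Comparison with Related Results}

Corollaries \ref{cor:karger} and \ref{cor:law}(b) replace the constants hidden in the bounds $\Omega(\kappa p)$ and $\Omega(\kappa s^2)$ of \cite{CGGHK,CHS} by $1-\varepsilon$. This is best possible, as two large cliques joined by a matching of $\kappa$ edges show. The error term in Corollary \ref{cor:karger} has the same order as Karger's for edge connectivity.

Corollary \ref{cor:fixed} has the form of the one-laws in \cite{ER,ZYG}, with $2\ln n$ in place of $\ln n$. It does not imply those laws, because the factor $2$ is needed for some graphs and not for theirs. In return it applies to any key scheme and any deployment, and requires only the connectivity of the network before the failures.

Theorem \ref{thm:lln} applies once key rings and positions are given. One takes $p_{uv}=0$ if $u$ and $v$ share no key, and otherwise lets $p_{uv}$ be any function of their positions. Matchings in the definition of $\kappa^*$ cannot be replaced by expected numbers of links. For example, join two large, perfectly reliable cliques by a copy of $K_{k,k}$ whose links have reliability $1/k$. Deleting $i$ nodes leaves at least $k-i$ crossing links in expectation. Yet only about $(1-1/e)k$ nodes on each side keep a crossing link.

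\subsection{A Proof of Corollary \ref{cor:fixed}}

By monotonicity in $p$ we may assume $\alpha_n\le\ln n$. Since $\kappa\ge\ln n$, the prefactor in (\ref{eq:tail}) is $O(n^2)$. Moreover,
\[
\bP{\Bin(\kappa,p)<k}\le k(\kappa p)^{k-1}e^{-\kappa p+k}=O(n^{-2}e^{-\alpha_n}),
\]
which proves the first claim.

For the second, let $w=\lceil\ln^2n\rceil$ and arrange the nodes in a ring of $\lfloor n/(3w)\rfloor$ cliques, each of size at least $3w$. Join consecutive cliques by matchings of $w$ edges, with no node in two matchings. Deleting fewer than $2w$ nodes empties no clique and destroys at most one matching, so the graph is $2w$-connected. If $2wp=(2-\varepsilon)\ln n$, the matchings vanish independently, each with probability $n^{-1+\varepsilon/2+o(1)}$. Hence a.a.s.\ two of them vanish, and $H_p$ is disconnected. \hfill$\blacksquare$

\subsection{Proofs of Corollaries \ref{cor:karger} and \ref{cor:law}}

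For Corollary \ref{cor:karger}, let $k=\lceil\kappa p-C'\sqrt{\kappa p\ln n}\rceil$. We may assume $k\ge1$. As $k\le\kappa<n$, the prefactor in (\ref{eq:tail}) is at most $n^{3C+2}$. Chernoff's bound gives $\bP{\Bin(\kappa,p)<k}\le n^{-C'^2/2}$, so a large $C'$ suffices.

In Corollary \ref{cor:law}(a), the one-law follows from Theorem \ref{thm:lln} with $\varepsilon/2$ in place of $\varepsilon$. For the zero-law, apply (\ref{eq:easy}) and Fact \ref{fact:conc} of the Appendix to a cut attaining $\kappa^*$. This bounds the probability by $e^{-\varepsilon^2k/6}$.

For part (b), take any rooted cut. The $\kappa$ internally disjoint paths between its roots contain $\kappa$ crossing edges that are disjoint outside the roots. Each is a link of $G$ with active ends with probability at least $s^2p$. So $\kappa^*\ge\kappa s^2p$, and Theorem \ref{thm:lln} applies. \hfill$\blacksquare$

\subsection{A Proof of Corollary \ref{cor:orient}}

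By Corollary \ref{cor:karger}, $H_{1/2}$ is $k$-connected with probability at least $1-n^{-3}$. We transfer this by McDiarmid's edge-by-edge comparison \cite{McD}. Fix nodes $a,b$ and consider the event that there are $k$ internally disjoint directed paths from $a$ to $b$. At first let each edge be present in both directions with probability $1/2$ and absent otherwise. Then switch the edges, one at a time, to being uniformly oriented.

Condition on all edges except the one being switched. If the event depends on this edge, its probability before the switch is $1/2$. A system of such paths never uses an edge in both directions, so one of the two orientations suffices, and the probability afterwards is at least $1/2$. Thus no switch lowers the probability of the event. A union bound over $(a,b)$ completes the proof. \hfill$\blacksquare$

\section{Basic Ideas for Proving Theorems \ref{thm:tail} and \ref{thm:lln}}\label{sec:ideas}

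A union bound over separators of size $k$ costs a factor $n^k$, which is too much. As in \cite{CGGHK,CHS}, we use instead that a random set of nodes of small density $q$ misses a given separator with probability about $e^{-qk}$. Used directly, this loses a constant factor. An independent $q$-sample contains both ends of only $q^2k$ edges of a matching of size $k$, so the gain does not balance the cost.

For Theorem \ref{thm:tail} we sample \emph{stars} instead of single nodes. The stars are chosen adaptively while clusters of nodes merge, in the spirit of the merging and contraction arguments for edge connectivity \cite{LP,KS}. Each node lies in at most one star, while the average cluster takes part in $\kappa$ trials. Cost and gain then balance exactly.

For Theorem \ref{thm:lln} we reveal a small sample of the network and compute from it a list of at most $n$ rooted cuts. The rest of the network is still random, so these cuts are very unlikely to be small. On the other hand, if the network has a small separator and the sample misses it, then with fair probability the list contains a small cut. We prove this by comparing pivotal nodes with pivotal links, an idea from percolation theory \cite{AG}.

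\section{Establishing Theorem \ref{thm:tail}}\label{sec:thm1}

Write $j=k-1$ and $b_j(p)=\binom\kappa jp^j(1-p)^{\kappa-j}$. Given an integer $d\ge1$, call $R\subseteq V$ \emph{admissible} if every node has at least $2d$ $H$-neighbors in $R$. The members of $R$ are called \emph{anchors}. Let $\mathcal B_R$ be the event that some set $X\subseteq V\setminus R$ with $|X|\le j$ separates two anchors in $H_p$. The theorem follows from two propositions.

\begin{proposition}\label{prop:explore}
If $0<\alpha<p<1$, $(1-\alpha)^d\le1/8$, $j<\kappa$ and $R$ is admissible, then
\[
\bP{\mathcal B_R}\le n^2\exp\left(\frac{6\kappa(1-\alpha)^d}{d}\right)\frac{b_j(p)}{b_j(\alpha)}.
\]
\end{proposition}

\begin{proposition}\label{prop:anchors}
Let $\kappa\ge j+100$, $\ell=\max\{j,50\}$ and $\alpha=\ell/\kappa$. There is an integer $d\ge1$ with
\begin{equation}\label{eq:d}
(1-\alpha)^d\le1/8,\qquad\kappa(1-\alpha)^d/d\le16,
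\end{equation}
and there are a random admissible set $R$ and a random variable $Z\ge0$ such that

(a) $\bE Z\le4\ell^{14}n^{2\alpha}$;

(b) $\bE{Z\,\1{R\cap X=\emptyset,\ a,b\in R}}\ge1$ whenever $|X|\le j$ and $a,b\in V\setminus X$.
\end{proposition}

Suppose first that $\kappa<j+100$, and put $g=\kappa-j$. If $g\le0$, the right side of (\ref{eq:tail}) is at least $1$. Otherwise, $\kappa(H_p)\le j$ requires at least $g$ edges to be off, since deleting an edge lowers the connectivity by at most one. This has probability at most $(n^2(1-p))^g\le n^{200}\,\bP{\Bin(\kappa,p)\le j}$. As $k/\kappa\ge1/100$, the bound (\ref{eq:tail}) holds for large $C$.

Now let $\kappa\ge j+100$, and take $\ell,\alpha,d,R,Z$ from Proposition \ref{prop:anchors}, with $(R,Z)$ independent of $H_p$. If $j\ge50$, then $j$ is the mean and a mode of $\Bin(\kappa,\alpha)$, so Markov's inequality gives $b_j(\alpha)\ge1/(4j)$. If $j<50$, then $\alpha\le1/2$ and $b_j(\alpha)\ge b_0(\alpha)\ge4^{-50}$. In both cases
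\begin{equation}\label{eq:bj}
b_j(\alpha)\ge4^{-50}/k.
\end{equation}
For $p\le\alpha$ we have $\bP{\Bin(\kappa,p)\le j}\ge b_j(\alpha)$, so (\ref{eq:tail}) is trivial for large $C$. It is also trivial for $p=1$.

Let $\alpha<p<1$. If $\kappa(H_p)\le j$, then $H_p$ is not complete, and some set $X$ of at most $j$ nodes separates two nodes $a,b$. The event $\mathcal B_R$ then occurs for every $R$ that avoids $X$ and contains $a,b$. We apply Proposition \ref{prop:anchors}(b) given $H_p$, and then Proposition \ref{prop:explore} given $(R,Z)$, to get
\[
\bP{\kappa(H_p)\le j}\le\bE{Z\,\1{\mathcal B_R}}\le4e^{96}\ell^{14}n^{2+2\alpha}\,\frac{b_j(p)}{b_j(\alpha)}.
\]
Since $\ell\le50k$, this and (\ref{eq:bj}) give (\ref{eq:tail}). \hfill$\blacksquare$

\section{A Proof of Proposition \ref{prop:explore}}\label{sec:explore}

\subsection{Opening the Links in Continuous Time}

Let $h$ solve $h'=h(1-h)$ with $h(0)=\alpha$, and define $t$ by $h(t)=p$. Then
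\begin{equation}\label{eq:h}
e^t=\frac{p(1-\alpha)}{\alpha(1-p)},\qquad\exp\left(-\int_0^\tau h\right)=\frac{1-h(\tau)}{1-\alpha}.
\end{equation}
Independently for each edge of $H$, place a mark at time $0$ with probability $\alpha$, and place further marks on $(0,t]$ by a Poisson process of rate $h(\tau)$. An edge is \emph{open} from its first mark onwards. By (\ref{eq:h}) it is open at time $\tau$ with probability $h(\tau)$. We take $H_p$ to be the graph of edges open at time $t$.

\subsection{The Exploration}

For each $v\notin R$, fix a set $\Gamma(v)$ of $2d$ anchors adjacent to $v$ in $H$. The exploration maintains a set $S$ of \emph{safe} nodes, a set $Q\subseteq S$ of \emph{enrolled} nodes, and a set $F$ of open edges within $Q$. Informally, the safe nodes are those that we have gambled to lie outside the separator. Initially $S=Q=R$ and $F=\emptyset$.

The components of the graph $(Q,F)$ are the \emph{clusters}, and $r$ is their number. The \emph{color} of an enrolled node is its cluster. The color of any other node $v$ is the cluster that contains more than $d$ nodes of $\Gamma(v)$. If there is no such cluster, $v$ is uncolored.

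To \emph{inspect} an edge is to find out whether it is open at the current time. To \emph{enroll} a node $v\notin Q$ is to add it to $Q$, inspect its edges to $\Gamma(v)$, and add the open ones to $F$. Enrolling a node of $Q$ has no effect.

The exploration stops for good if $r=1$. In a state with $r\ge2$, we make the following choices by a fixed rule. For each cluster $A$, pick a node of $A$, a node of another cluster, and $\kappa$ internally disjoint paths of $H$ between them. On each path pick an edge $uv$ such that $u$ has color $A$ and $v$ does not. Call $(u,v)$ an \emph{arc of $A$}, with tail $u$ and head $v$. There are $\kappa r$ arcs in all. The ends of the paths are safe, so two arcs of one cluster share no unsafe node.

An edge that underlies an arc with two safe ends is \emph{watched}. It underlies at most two arcs. Form a digraph from the remaining arcs, giving each arc its own private copy of its safe end, if it has one. In this digraph all out-degrees are at most one. The in-neighbors of any vertex have distinct colors, none of which is the color of that vertex. Lemma \ref{lem:stars} of the Appendix therefore gives a family of stars in $H$ with these properties:
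\begin{itemize}
\item every unsafe node lies in at most one star, and every edge of a star has an unsafe end;
\item in each star all leaves are colored, and the colored nodes have distinct colors;
\item if $c(T)$ is the number of colored nodes of the star $T$, then
\begin{equation}\label{eq:count}
\sum_Tc(T)+2\,\#\{\text{watched edges}\}\ge\kappa r.
\end{equation}
\end{itemize}

The state changes in two ways.
\begin{enumerate}
\item Each star \emph{fires} at rate $1$, driven by clocks independent of the marks. Its nodes become safe and its edges are inspected. The open ones are added to $F$ and their ends are enrolled. An uncolored center is enrolled in any case.
\item When a watched edge receives a new mark, it is added to $F$ and its ends are enrolled.
\end{enumerate}
After each transition the arcs and stars are chosen anew. Each transition enlarges $S$ or $F$, so there are finitely many.

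Clusters never split, so every safe node is colored. Call an edge \emph{fresh} if it has never been inspected or watched. Given the history of the exploration before time $\tau$, the fresh edges are open at time $\tau$ independently with probability $h(\tau)$. We need two facts.

(F1) \emph{Every edge with an unsafe end is fresh.} Indeed, only edges between safe nodes are inspected or watched.

(F2) \emph{A colored node $v\notin Q$ has more than $d$ fresh edges to nodes of $\Gamma(v)$ in the cluster that is its color.} For unsafe $v$ this follows from (F1). If $v$ is safe, it had such edges just before it became safe. Their two ends have had the same color ever since, so they have never underlain an arc. The only enrollment that inspects them is that of $v$. Hence they are still fresh.

\subsection{The Drift of the Number of Cluster Pairs}

Let $\Phi=\binom r2$. Fix a time $\tau$ and a history with $r\ge2$. Write $h=h(\tau)$ and $\eta=(1-h)^d\le1/8$. We measure changes of $\Phi$ in \emph{units} of $\Phi/r=(r-1)/2$. Merging $g$ clusters, where $2\le g\le r$, lowers $\Phi$ by
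\[
\frac{(g-1)(2r-g)}2=\frac{g(r-1)}2+\frac{(g-2)(r-g)}2,
\]
that is, by at least $g$ units. Creating a cluster raises $\Phi$ by $r$, which is at most $4$ units.

\emph{A star fires.} Let the star have $c$ colored nodes. We claim that the expected decrease of $\Phi$ is at least $ch(1-6\eta)$ units.

For each colored node $z$ of the star, choose a neighbor $z'$ in the star. Say that $z$ \emph{succeeds} if the following three events occur:
\begin{itemize}
\item the edge $zz'$ is open;
\item $z$ was already enrolled, or has a fresh open edge to a node of $\Gamma(z)$ of its own color;
\item $z'$ was already enrolled, or has a fresh open edge to a node of $\Gamma(z')$ whose color differs from that of $z$.
\end{itemize}
The first has probability $h$ by (F1). The second has probability at least $1-\eta$ by (F2). So does the third. If $z'$ is colored, this is again (F2). If $z'$ is uncolored, then it is unsafe and at least $d$ nodes of $\Gamma(z')$ do not have the color of $z$, so (F1) applies. The three events are increasing in the fresh edges. By Harris's inequality, $z$ succeeds with probability at least $h(1-2\eta)$.

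If $i\ge1$ nodes succeed, then the new cluster of the center contains their $i$ colors and at least two old clusters. So $\Phi$ drops by at least $i$ units. All newly enrolled nodes end up in the cluster of the center. Hence at most one cluster is created, and only when the center is newly enrolled and has no open edge to its set $\Gamma$.

If the center is colored, creation requires one of at most $c$ star edges to be open, and the edges given by (F2) for the center to be closed. These are disjoint sets of fresh edges, so creation has probability at most $ch\eta$. If the center is uncolored, creation has probability at most $\eta^2$, which is at most $ch\eta$ when $ch\ge1/2$. In these cases the expected decrease is at least $ch(1-2\eta)-4ch\eta$ units, as claimed.

It remains to treat an uncolored center $v$ with $ch<1/2$. No cluster contains more than half of $\Gamma(v)$. So the clusters can be divided greedily into two groups, each containing at least a third of $\Gamma(v)$. With probability at least $1-2\eta^{2/3}\ge1/2$, the node $v$ has open edges to both groups, and two clusters merge. The expected decrease is then at least $1-4\eta^2>ch$ units. This proves the claim.

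\emph{A watched edge receives a mark.} This happens at rate $h$, whatever was observed about the edge before. Its ends have different colors. By (F2), these two clusters merge with probability at least $1-2\eta$, and a cluster is created with probability at most $\eta$. The expected decrease is at least $2(1-2\eta)-4\eta\ge2(1-6\eta)$ units.

Summing over all transitions and using (\ref{eq:count}), we see that the drift of $\Phi$ is at most $-\kappa h(1-6\eta)\Phi$. This also holds after the exploration stops, since then $\Phi=0$. Furthermore,
\[
\int_0^th\eta\,d\tau=\int_\alpha^p(1-y)^{d-1}\,dy\le\frac{(1-\alpha)^d}d.
\]
Gronwall's inequality and (\ref{eq:h}) now give
\begin{equation}\label{eq:Phi}
\bE{\Phi_t}\le n^2\left(\frac{1-p}{1-\alpha}\right)^\kappa\exp\left(\frac{6\kappa(1-\alpha)^d}d\right).
\end{equation}

\subsection{Avoiding the Separator}

Condition on all the marks, suppose that $\mathcal B_R$ occurs, and fix a set $X$ that witnesses it. While no node of $X$ is safe, at most $j$ stars meet $X$. So with conditional probability at least $e^{-jt}$, no node of $X$ becomes safe by time $t$. In that case every cluster is at all times connected in $H_p-X$. The two separated anchors then stay in different clusters, and $\Phi_t\ge1$. Hence $\bP{\mathcal B_R}\le e^{jt}\,\bE{\Phi_t}$. By (\ref{eq:h}),
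\[
e^{jt}\left(\frac{1-p}{1-\alpha}\right)^\kappa=\frac{b_j(p)}{b_j(\alpha)},
\]
and the proposition follows from (\ref{eq:Phi}). \hfill$\blacksquare$

\section{A Proof of Proposition \ref{prop:anchors}}\label{sec:anchors}

Put $\beta=\max\{\ell,\kappa/2\}$, so that $\kappa-\beta\ge50$ and $\kappa-\ell\le2(\kappa-\beta)$. Let $d_1$ be the least integer with $(1-\alpha)^{d_1}\le1/\ell$, let $d_2=\lfloor(\kappa-\beta)/4\rfloor$, and set $d=\min\{d_1,d_2\}$.

If $d=d_1$, then Bernoulli's inequality gives $\alpha d\ge1/2$, so $\kappa(1-\alpha)^d/d\le1/(\alpha d)\le2$. If $d=d_2$, then $d\ge(\kappa-\beta)/8$, so $\kappa(1-\alpha)^d/d\le(\kappa-\ell)/d\le16$. In this case also $\alpha(\kappa-\beta)\ge25$, whence $(1-\alpha)^d\le e^{-3}$. Thus (\ref{eq:d}) holds in both cases. Since $d\le d_1$, we also have
\begin{equation}\label{eq:dupper}
(1-\alpha)^{-d}\le\frac\ell{1-\alpha}=\ell\left(1+\frac\ell{\kappa-\ell}\right)\le\ell^2.
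\end{equation}

Give the nodes independent exponential arrival times of rate $1$. For each node $v$ fix $\kappa$ of its neighbors, and let $T_v$ be the time at which $2d$ of them have arrived. Let $T=\max_vT_v$. Let $R$ consist of the nodes that have arrived by time $T$, together with an independent $(1/\ell)$-sample of $V$. Then $R$ is admissible. Put $Z=4\ell^2e^{\ell T}$.

(a) The time $T_v$ is a sum of independent exponential variables with rates $\kappa-i$, $0\le i<2d$. As $2d\le(\kappa-\beta)/2$,
\[
\bE{e^{\beta T_v}}=\prod_{i<2d}\left(1+\frac\beta{\kappa-i-\beta}\right)\le\left(\frac{\kappa+\beta}{\kappa-\beta}\right)^{2d}\le\left(1-\frac\beta\kappa\right)^{-4d}.
\]
Summing over $v$ and using Jensen's inequality, we get
\[
\bE{e^{\ell T}}\le n^{\ell/\beta}(1-\beta/\kappa)^{-4d\ell/\beta}.
\]
If $\beta=\ell$, then $\alpha\ge1/2$ and this bound is $n(1-\alpha)^{-4d}$. If $\beta=\kappa/2$, it is $n^{2\alpha}2^{8\alpha d}$. Both are at most $n^{2\alpha}(1-\alpha)^{-6d}$, and (\ref{eq:dupper}) gives (a).

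(b) Define $T^X$ as $T$ was defined, but ignoring the arrivals of nodes in $X$. It is finite because $\kappa-j\ge2d$, and it is independent of the arrival times in $X$. Given $T^X$, all nodes of $X$ arrive after $T^X$ with probability at least $e^{-\ell T^X}$, and in that case $T=T^X$. Independently, the $(1/\ell)$-sample contains $a,b$ and avoids $X$ with probability at least $\ell^{-2}(1-1/\ell)^\ell\ge1/(4\ell^2)$. This gives (b). \hfill$\blacksquare$

\section{Establishing Theorem \ref{thm:lln}}\label{sec:thm2}

Write $\mu=\kappa^*$ and set
\[
q=\varepsilon^2/1000,\qquad\theta=\varepsilon/16,\qquad m=\varepsilon\mu/4.
\]
For large $C$ we have $m\ge3$ and
\begin{equation}\label{eq:large}
q^2\theta m\ge18\ln n.
\end{equation}
By (\ref{eq:easy}) and Fact \ref{fact:conc}, $\kappa(G,W)>(1+\varepsilon)\mu$ has probability at most $e^{-\varepsilon^2\mu/12}$.

A node $a$ has at least $\nu(\{a\},a,b)-1$ active neighbors, for any $b\ne a$. By Fact \ref{fact:conc}, except with probability $ne^{-\varepsilon^2\mu/28}$, every node has more than $(1-\varepsilon/2)\mu-1$ active neighbors. Let $\mathcal B$ be the event that this degree bound holds and yet $\kappa(G,W)<(1-\varepsilon)\mu$. It suffices to show that
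\begin{equation}\label{eq:goal}
\bP{\mathcal B}\le4n^2e^{-\varepsilon^2\mu/300},
\end{equation}
because the three bounds add up to at most $e^{-\varepsilon^2\mu/400}$ when $C$ is large.

\subsection{A Partition Computed from a Sample}

Draw $x\in[0,1]$ with density $3x^2$, independently of $(G,W)$. Given $(G,W,x)$, draw independently
\begin{itemize}
\item a $q$-sample $R$ of $W$, whose members we again call anchors;
\item a $qx$-sample $S$ of $W$;
\item a $\theta$-sample $F_0$ and a $\theta x$-sample $F$ of the links of $G$.
\end{itemize}
Fix an order on $V$. If $R=\emptyset$, let $\mathcal P=\{V\}$. Otherwise, start with one class for each anchor. Put every other node in the class of the first anchor joined to it by a link of $F_0$, or in the class of the first anchor if there is no such link. Then merge classes along all links of $F$ that have both ends in $R\cup S$. Let $\mathcal P$ be the resulting partition of $V$, and $r$ its number of classes.

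If $r\ge2$, each class $A$ defines a rooted cut, whose roots are the first anchor in $A$ and the first anchor outside $A$. Call $\mathcal P$ \emph{poor} if $r\ge2$ and one of these cuts has $\nu\le(1-\varepsilon/2)\mu$.

\begin{proposition}\label{prop:probe}
For every $(G,W)\in\mathcal B$, we have $\bP{\mathcal P\text{ is poor}\mid G,W}\ge e^{-3q\mu}/(4n)$.
\end{proposition}

\subsection{Poor Partitions Are Unlikely}

Condition on $(x,R,S,F_0,F)$, which determines $\mathcal P$ and its rooted cuts. The states of the nodes and links remain independent. A node of $R\cup S$ is active. Any other node $v$ is active with probability
\[
\frac{s_v\rho}{1-s_v+s_v\rho}\ge(1-2q)s_v,\qquad\text{where }\rho=(1-q)(1-qx).
\]
In the same way, each pair $e$ is a link with probability at least $(1-2\theta)p_e$.

The conditional network therefore dominates a copy of the original one in which each active node is switched off with probability $2q$ and each link with probability $2\theta$. In that copy, a given link and its two ends are all spared with probability at least $1-4q-2\theta\ge1-\varepsilon/4$. So for every rooted cut, the conditional mean $\mu'$ of $\nu$ is at least $(1-\varepsilon/4)\mu$. Then $(1-\varepsilon/2)\mu\le(1-\varepsilon/4)\mu'$. Fact \ref{fact:conc} and a union bound over at most $n$ classes give
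\[
\bP{\mathcal P\text{ is poor}}\le n\exp\left(-\frac{\varepsilon^2}{16\cdot7}\cdot\frac{3\mu}4\right)\le ne^{-\varepsilon^2\mu/150}.
\]
Together with Proposition \ref{prop:probe}, this yields $\bP{\mathcal B}\le4n^2e^{3q\mu-\varepsilon^2\mu/150}$, and (\ref{eq:goal}) follows. \hfill$\blacksquare$

\section{A Proof of Proposition \ref{prop:probe}}\label{sec:probe}

\subsection{Avoiding the Separator}

Fix $(G,W)\in\mathcal B$. By Menger's theorem there are nodes $a_0,b_0$, and a set of fewer than $(1-\varepsilon)\mu$ other nodes that meets every $a_0$--$b_0$ path with nonempty active interior. Let $X$ be this set together with $a_0$ and $b_0$, and let $Y=W\setminus X$. Every node has at least $\varepsilon\mu/2-3\ge m$ neighbors in $Y$. No component of $G[Y]$ contains neighbors of both $a_0$ and $b_0$, so $G[Y]$ is disconnected.

Given $x$, the set $R\cup S$ avoids $X$ with probability at least $(1-q)^{2|X|}\ge e^{-3q\mu}$. Conditionally on this, $R$ and $S$ are a $q$-sample and a $qx$-sample of $Y$. It is therefore enough to draw $R$ and $S$ from $Y$ instead of $W$, keeping the density of $x$, and to show that $\mathcal P$ is then poor with probability at least $1/(4n)$.

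With probability at least $1-ne^{-q\theta m}\ge1/2$, every node is joined to an anchor by a link of $F_0$. Fix such $R$ and $F_0$. For all $S$ and $F$, each class of $\mathcal P$ then meets only one component of $G[Y]$, so $r\ge2$ always. Let
\[
f(x)=\bE{r-1\mid x}\in[1,n],\qquad\pi(x)=\bP{\mathcal P\text{ is poor}\mid x}.
\]
We must show that $\bar\pi:=\int_0^13x^2\pi(x)\,dx\ge1/(2n)$.

\subsection{Arcs of a Partition That Is Not Poor}

Suppose that $\mathcal P$ is not poor. For each class $A$, take a family of links that attains $\nu$ for its rooted cut. The roots lie in $Y$, so at most $|X|$ of these links meet $X$. Discard them, and also the link between the roots if it is present. At least $\varepsilon\mu/2-3\ge m$ links remain, all within $Y$. Direct a link away from its root if it contains one, and out of $A$ otherwise. The heads within each family are then distinct.

Make these choices as a function of $\mathcal P$, and let $N_{uv}$ count the resulting arcs from $u$ to $v$. If $\mathcal P$ is poor, put $N_{uv}=0$ for all $u,v$. The following hold.
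\begin{enumerate}
\item[(i)] If $u\notin R$, then $\sum_vN_{uv}\le1$, because $u$ can be a tail only in the family of its own class.
\item[(ii)] We have $N_{uv}+N_{vu}\le2$, because a link belongs only to the families of the classes of its ends.
\item[(iii)] For every class $B$ and node $v$, we have $\sum_{u\in B}N_{uv}\le2$. Indeed, the families of $B$ and of the class of $v$ contribute at most one arc each.
\end{enumerate}

\subsection{A Differential Inequality}

Fix $x>0$. All expectations below are over $S$ and $F$. For $v\in Y$, let $\Delta_v\ge0$ be the value of $r$ with $v$ removed from $S$, minus its value with $v$ added to $S$. For a link $e$, define $\Delta_e$ in the same way using $F$. With $I=\sum_v\bE{\Delta_v}$ and $J=\sum_e\bE{\Delta_e}$, differentiation of the product measure gives
\begin{equation}\label{eq:russo}
-f'(x)=qI+\theta J.
\end{equation}
Consider the sums
\[
M_0=\sum_{u,v}\bE{N_{uv}},\quad M_1=\sum_{u,v}\bE{N_{uv}\1{u\in S}},\quad M_2=\sum_{u,v}\bE{N_{uv}\1{u\in S,\ uv\in F}}.
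\]

If $\Delta_u=0$, the partition does not depend on whether $u\in S$. Hence $N_{uv}\1{\Delta_u=0}$ is independent of the event $u\in S$, which has probability $qx$. If $\Delta_u\ge1$, then $u\notin R$, and (i) gives $\sum_vN_{uv}\le\Delta_u$. Therefore
\[
M_0\le I+\frac{M_1}{qx}.
\]
Similarly, $N_{uv}\1{u\in S,\ \Delta_{uv}=0}$ is independent of the event $uv\in F$. With (ii), this gives
\[
M_1\le2J+\frac{M_2}{\theta x}.
\]
Finally, suppose that $N_{uv}>0$, $u\in S$ and $uv\in F$. Since $u$ and $v$ lie in different classes, $v\notin R\cup S$. Adding $v$ to $S$ merges its class with the classes of all such $u$. By (iii), $\sum_uN_{uv}\1{u\in S,\ uv\in F}\le2\Delta_v$, and so $M_2\le2I$.

These three bounds and (\ref{eq:russo}) give
\[
M_0\le I+\frac{2J}{qx}+\frac{2I}{q\theta x^2}\le\frac{-3f'(x)}{q^2\theta x^2}.
\]
On the other hand, a partition that is not poor has at least $mr$ arcs. Since $f\ge1$,
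\[
M_0\ge m\big(f(x)-n\pi(x)\big)\ge mf(x)\big(1-n\pi(x)\big).
\]
Thus $-(\ln f)'(x)\ge\frac13q^2\theta mx^2(1-n\pi(x))$. Integrating over $[0,1]$, we obtain
\[
\ln n\ge\ln f(0)-\ln f(1)\ge\frac{q^2\theta m}9(1-n\bar\pi).
\]
By (\ref{eq:large}) we conclude that $\bar\pi\ge1/(2n)$, as required. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}

Under independent link failures, the connectivity of every $\kappa$-connected graph has a lower tail no heavier than that of $\Bin(\kappa,p)$, up to a polynomial factor. For arbitrary link and node reliabilities, the connectivity is asymptotic to $\kappa^*$ once $\kappa^*=\omega(\ln n)$.

We have not optimized the constants, and we do not know whether $\varepsilon^{-6}$ in Theorem \ref{thm:lln} can be replaced by $\varepsilon^{-2}$. That theorem also does not locate the threshold of an individual network when $k=O(\ln n)$. For larger $k$, the problem for a specific model, such as key graphs under the disk model, is reduced to evaluating $\kappa^*$, which we have not done here.

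\appendices
\section{Additional Facts and Lemmas}

\begin{fact}\label{fact:conc}
In the general model, let $\nu=\nu(A,a,b)$ have mean $\bar\nu$. For $y>0$ and $0<\delta\le1$,
\[
\bP{\nu\ge\bar\nu+y}\le e^{-y^2/(6\bar\nu+6y)},\qquad\bP{\nu\le(1-\delta)\bar\nu}\le e^{-\delta^2\bar\nu/7}.
\]
\end{fact}

\begin{proof}
We use the following theorem of McDiarmid and Reed \cite{MR}. Let $g\ge0$ be a function of independent variables with mean $\bar g$, and let $g_i$ be its infimum over the $i$th variable. Suppose that $g-g_i\le1$ for all $i$ and that $\sum_i(g-g_i)\le cg$. Then
\[
\bP{g\ge\bar g+y}\le e^{-y^2/(2c\bar g+2cy)},\qquad\bP{g\le\bar g-y}\le e^{-y^2/(2c\bar g+2y/3)}.
\]
The variable $\nu$ is increasing and does not depend on the states of the roots. Switching off a link or any other node lowers $\nu$ by at most one. It can do so only if that link or node belongs to a fixed optimal family. So the hypotheses hold with $c=3$.
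\end{proof}

\begin{lem}\label{lem:stars}
Consider a finite loopless digraph with all out-degrees at most one, and call its vertices of out-degree one tails. Let some vertices, including all tails, be colored. Suppose that for each vertex $v$, the colored vertices among $v$ and its in-neighbors have distinct colors. Then the underlying graph contains vertex-disjoint stars, each with at least one edge, that cover all tails. Moreover, every leaf is a tail, and the colored vertices of each star have distinct colors.
\end{lem}

\begin{proof}
We use induction on the number of vertices. Suppose that some tail $u$ has in-degree zero, and let $(u,v)$ be its arc. Delete $u$ and $v$ and apply the induction hypothesis. Then add the star with center $v$ whose leaves are the in-neighbors of $v$ not yet covered; these include $u$. Every tail other than $v$ either points to $v$ or is a tail of the smaller digraph, so all tails are covered.

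Otherwise every tail has positive in-degree. There are as many arcs as tails, so the arcs form disjoint directed cycles, each properly colored. Split each even cycle into single edges. An odd cycle has three consecutive vertices of distinct colors, since otherwise two colors would alternate around it. Take these three as a star, and split the rest of the cycle into single edges.
\end{proof}

\end{document}
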